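# Real Twistings, Crosscaps, and Rokhlin's Theorem for Orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the K-theory twisted by a super 2-line bundle of finite order over a closed orientifold with a twisted spin structure. In dimension $8k+4$ it is, modulo torsion, a unimodular lattice with a distinguished characteristic vector, the crosscap. We compute the square of the crosscap whenever the twisting restricts to a bundle gerbe on the double cover. It follows that the theorems of Rokhlin and Ochanine hold for all closed spin orbifolds, once the signature is summed over the twisted sectors. We also construct the Ramond–Ramond charge of an orientifold as an integral class, including its torsion part.

*2020 Mathematics Subject Classification:* 19L50; 57R18; 58J20; 22A22

## 1 Introduction

Twisted versions of real K-theory owe much of their development to string theory, where they classify the charges of D-branes on orientifolds. Lüders, Otto, and Waldorf [LOW] showed that the many geometric models for the twistings are special cases of a single one: super 2-line bundles over a graded Lie groupoid $(\Gamma,\phi)$. These are classified by
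$$\check{\mathrm H}^0(\Gamma,\mathbb Z_2)\times\check{\mathrm H}^1(\Gamma,\mathbb Z_2)\times\check{\mathrm H}^2((\Gamma,\phi),\underline{\mathbb C}^\times).\tag{1.1}$$
The twisted K-groups themselves are largely left aside in [LOW].

Distler, Freed, and Moore [DFM] need these twistings in order to define a quadratic function on the K-groups. Its centre of symmetry is the Ramond–Ramond charge of the background. They announced a formula for this charge after inverting 2, assuming that the orientifold double cover is a manifold, and they left the anomalies of the spacetime theory open. To our knowledge, the promised proof of the formula has not appeared.

We show that this quadratic function also answers a question in topology. By theorems of Rokhlin [Ro] and Ochanine [Oc], the signature of a closed spin manifold of dimension $8k+4$ is divisible by 16. For orbifolds this is false: the weighted projective plane $\mathbb P(1,1,2)$ is spin and has signature 1. The correct invariant is the *stringy signature* $\sigma_{\rm str}$, the sum of the signatures of all twisted sectors, oriented by means of the spin structure (Definition 4.1).

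Let $X$ be a closed orientifold with a twisting of finite order and a twisted spin structure. Its double cover $\hat X$ may be any orbifold. Our results are the following.

- In dimension $8k+4$, twisted K-theory modulo torsion carries a unimodular form $b$ with a canonical characteristic vector $\Xi$, see Theorem 3.4.
- In dimension $8k+2$, the quadratic function has a unique integral centre, see Theorem 3.5.
- In dimension $8k+4$, if the twisting restricts to a bundle gerbe $\mathcal G$ on $\hat X$, then
$$b(\Xi,\Xi)-\operatorname{sign}(b)=\tfrac12\,\sigma_{\rm str}(\hat X,\mathcal G).\tag{1.2}$$
This is our main result, Theorem 4.4. It covers the type IIB orientifolds with O9/O5/O1-planes and those with O7/O3-planes.
- The stringy signature of every closed spin orbifold of dimension $8k+4$ is divisible by 16, see Theorem 5.1.

The closest earlier work is the appendix by Freed and Hopkins to [Fr], where a Wu class in KO-theory is introduced for the type I string on a manifold. The role of self-duality and of the centre of a quadratic function comes from [Fr, FMS, HS]. For untwisted manifolds, (1.2) amounts to Hirzebruch's formula for the signature of an involution [Hi], known in physics as the Klein bottle index [BH]. Some toroidal orbifolds are treated by string perturbation theory in [SS]. Sums over twisted sectors are also familiar from orbifold elliptic genera [DLM], but we do not use modular forms.

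We do not treat twistings of infinite order, and we prove (1.2) only under the stated condition on the twisting. Formula (1.2) gives the index identity behind the Green–Schwarz mechanism (Corollary 5.4). It does not settle global anomalies on orientifolds that fail to bound.

Section 2 fixes our models for twistings and recalls the index formula. Section 3 constructs the quadratic function and proves the duality theorem. Section 4 proves (1.2), and Section 5 draws the consequences. An appendix contains the identity in the spin group on which the proof of (1.2) rests.

## 2 Twistings of orientifolds

### 2.1 Definitions

Orbifolds are not assumed to be effective.

**Definition 2.1.** A *closed orientifold* is a graded Lie groupoid $X=(\Gamma,\phi)$ such that $\Gamma$ is étale and proper, with compact connected orbit space.

We write $n$ for the dimension of $X$, and $\lambda$ for the real line bundle on which a morphism $\gamma$ acts by $\phi(\gamma)$. We may assume that every object is the source of an odd morphism: multiply $\Gamma$ by the pair groupoid on two objects, with odd non-identity morphisms. The even morphisms then present the *double cover* $\hat X$. Locally, $X=U/\!/G$ and $\hat X=U/\!/G_+$, where $G$ is finite, $G_+$ has index two, and $U$ may be disconnected.

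Let $W$ be a sum of real line bundles over $X$. The complex Clifford bundles $\mathbb{C}\mathrm{l}(W)$ are twistings of finite order, and they realize all values of the first two invariants in (1.1). By the classification in [LOW, Section 3.4], every twisting of finite order is therefore a tensor product of such a bundle with a bundle gerbe $\mathcal G$ of finite order.

The class of $\mathcal G$ lifts to coefficients in $\mathbb Z_m\subset\mathrm U(1)$ for some $m\ge3$. After refining $\Gamma$, it is represented by an extension
$$\mathbb Z_m\to\tilde\Gamma\to\Gamma,\qquad \tilde\gamma z\tilde\gamma^{-1}=z^{\phi(\gamma)}.$$
From now on, a *twisting* means such a pair $(\mathcal G,W)$.

A *$\mathcal G$-twisted vector bundle* is a complex vector bundle with an action of $\tilde\Gamma$ in which $\mathbb Z_m$ acts by scalars and the odd morphisms act antilinearly. Equivalently, it is a real vector bundle over the orbifold $\tilde X$ presented by $\tilde\Gamma$, on which the generator $\zeta\in\mathbb Z_m$ satisfies $\zeta+\zeta^{-1}=2\cos(2\pi/m)$.

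By Pardon's theorem [Pa], every closed orbifold is the quotient of a closed manifold by a unitary group. Its K-theory is thus equivariant K-theory, with the usual products and Thom isomorphisms [At]. The eigenvalues of $\zeta+\zeta^{-1}$ split $\mathrm{KO}^*(\tilde X)$ into *blocks*, and $\mathcal G$-twisted K-theory is one of them.

**Definition 2.2.** The *twisted K-group* $\mathcal K$ is the compactly supported K-group of $\mathcal G$-twisted vector bundles over the total space of $W$. A *twisted spin structure* is a spin structure on the total space $Z$ of $W\oplus7\lambda W$.

Passing to the total space is the usual way of twisting by a Clifford bundle [Kar]. The second notion is a concrete form of the one in [DFM]. For instance, if $W$ is a line bundle, it requires $w_1(X)=\phi$ and $w_2(X)=\phi^2+w_1(W)\phi$. We fix a twisted spin structure throughout.

### 2.2 The index formula

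Let $Y$ be a spin orbifold, either closed or a vector bundle over a closed orbifold. For a finite complex $B$, the families index of the Dirac operator is a map
$$\operatorname{Ind}\colon\mathrm{KO}_c(Y\times B)\to\mathrm{KO}^{-\dim Y}(B).$$
If $\dim Y\equiv4\bmod8$ and $B$ is a point, it is the integer $\frac12\operatorname{ind}$, where $\operatorname{ind}$ is the complex index.

We write the index formula in a way that determines all signs. Let $V$ be an oriented Euclidean space of dimension $4j$. Let $\operatorname{Tr}$ and $\operatorname{Str}$ be the trace and the supertrace on its spinor module. On $\mathrm{Spin}(V)$ both are real and invariant under inversion.

Let $g\in\mathrm{Spin}(V)$, let $R\in\mathfrak{so}(V)$ commute with $g$, and let $\varepsilon\ne0$ be real. We put
$$\mathfrak a_\varepsilon(g)=\frac{e(V^g)}{\operatorname{Str}(g\,e^{\varepsilon R})},\qquad \mathfrak a=\mathfrak a_1.$$
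Here $e(V^g)$ is the Euler polynomial of $R|_{V^g}$, with values in the orientation line of $V^g$. The quotient is analytic near $R=0$, and its value there is nonzero. This value defines an orientation $o(g)$ of $V^g$. In particular, $o(1)$ is $(-1)^j$ times the given orientation.

The inertia orbifold $IY$ has charts $\bigl(\bigsqcup_gU^g\bigr)/\!/G$, and its components are called *sectors*. If $4$ divides $\dim Y$, Kawasaki's theorem [Kaw] reads
$$\operatorname{ind}(x)=\int_{IY}\mathfrak a(g)\operatorname{ch}(x)(g),\qquad \operatorname{ch}(E)(g)=\operatorname{tr}(g\,e^{F}).\tag{2.1}$$
Here $-R$ and $-F$ are the curvatures of $TY$ and $E$. The form $\mathfrak a(g)$ is the usual fixed point density. Its sign is fixed by the fact that twisting with the graded spinor bundle gives the de Rham complex.

For the signature operator of an oriented orbifold, $\mathfrak a(g)$ is replaced by $\mathfrak a(g)\operatorname{Tr}(ge^R)$, which does not depend on the spin lift of $g$.

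Let $\psi^t$ multiply forms of degree $2p$ by $t^p$. An integral sees only the top degree, so
$$\int\mathfrak a_\varepsilon(g)\,\psi^t\alpha=\int\mathfrak a_{\varepsilon/t}(g)\,\alpha.\qquad\text{Moreover,}\quad\mathfrak a_{-\varepsilon}(g)=\mathfrak a_\varepsilon(g^{-1}).\tag{2.2}$$

## 3 The quadratic function

In this section the twisting $(\mathcal G,W)$ is arbitrary. We first spell out the quadratic function that is described schematically in [DFM].

### 3.1 Main definitions

Represent $x\in\mathcal K$ by a hermitian twisted super vector bundle $E$ over $W$, with an odd self-adjoint endomorphism $D$ that is invertible outside a compact set. Over $W\oplus W$ we form $E\boxtimes\overline E$, with the endomorphism $D\otimes1+1\otimes\overline D$.

The group $\mathbb Z_m$ acts trivially on this bundle, so $\Gamma$ acts, with odd morphisms acting antilinearly. The graded flip $J$ is an antilinear involution that commutes with $\Gamma$. Composing every odd morphism with $J$ makes the action of $\Gamma$ linear.

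Split the base into its diagonal and its antidiagonal. It then becomes $W\oplus i\lambda W$, where $i$ indicates that $J$ acts by $-1$. We obtain a class $N(x)$ in Atiyah's group $\mathrm{KR}_c(W\oplus i\lambda W)$. It is unchanged by homotopies and by acyclic summands of $E$, so it depends only on $x$.

The Thom isomorphisms of the spin bundle $8\lambda W$ and of the Real bundle $\lambda W\otimes\mathbb C$ give
$$\theta\colon\ \mathrm{KR}_c(W\oplus i\lambda W)\cong\mathrm{KR}_c(W\oplus i\lambda W\oplus8\lambda W)\cong\mathrm{KO}_c(Z).$$
We put $\nu(x)=\theta N(x)$.

**Lemma 3.1.** *There is an isomorphism $y\mapsto y^\vee$ from $\mathcal K$ to the compactly supported $\overline{\mathcal G}$-twisted K-group of $7\lambda W$ such that the underlying real class $\rho(x,y)$ of $x\cdot y^\vee$ satisfies*
$$\nu(x+y)=\nu(x)+\nu(y)+\rho(x,y),\qquad\lambda\rho(x,y)=\rho(x,y),\qquad\rho(x,x)=(1+\lambda)\nu(x).$$

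*Proof.* Let $\operatorname{res}$ and $\operatorname{tr}$ be restriction and induction between $\Gamma\times\langle J\rangle$ and $\Gamma$, the latter with its original, partly antilinear action. Expanding the tensor product gives
$$N(x+y)=N(x)+N(y)+\operatorname{tr}(x\boxtimes\bar y).$$
By the projection formula, $\theta\circ\operatorname{tr}=\operatorname{tr}\circ\,\theta'$, where $\theta'$ is the isomorphism defined by the restricted Thom classes.

A $\Gamma$-equivariant rotation deforms the two summands of $W\oplus W$ into the diagonal and the antidiagonal. Hence $\theta'(x\boxtimes\bar y)=x\cdot y^\vee$ with $y^\vee=\theta'(\bar y)$. On $Z$ the involution $J$ is trivial, so $\operatorname{tr}$ takes the underlying real class. This proves the first identity.

The second holds because multiplication by $i$ anticommutes with the odd morphisms. The third follows from $x\boxtimes\bar x=\operatorname{res}N(x)$ and $\operatorname{tr}(1)=1+\lambda$. ∎

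**Definition 3.2.** We set $q(x)=\operatorname{Ind}(\lambda\nu(x))$ and $b(x,y)=\operatorname{Ind}\rho(x,y)$.

Thus $q(x+y)=q(x)+q(y)+b(x,y)$. If $W=0$ and $x$ is a vector bundle, then $\lambda\nu(x)$ is its bundle of skew-hermitian endomorphisms.

For $n\equiv4\bmod8$, both $q$ and $b$ take integer values. By Lemma 3.1, the function
$$\ell(x):=b(x,x)-2q(x)=\tfrac12\operatorname{ind}\bigl((1-\lambda)\nu(x)\bigr)\tag{3.1}$$
is additive.

### 3.2 Duality

We write $I_{\mathbb Z}E$ for the Anderson dual of a spectrum $E$, and $I_{\mathbb Z}$ for that of the sphere. There is an exact sequence
$$0\to\operatorname{Ext}(\pi_{-1}E,\mathbb Z)\to\pi_0I_{\mathbb Z}E\to\operatorname{Hom}(\pi_0E,\mathbb Z)\to0.$$

Call a homomorphism $\pi_0(E;\mathbb Q/\mathbb Z)\to\mathbb Q/\mathbb Z$ *integral* if its restriction to $\pi_0E\otimes\mathbb Q/\mathbb Z$ is induced by a homomorphism $\pi_0E\to\mathbb Z$. If $E$ has finitely generated homotopy groups, the five lemma identifies $\pi_0I_{\mathbb Z}E$ with the group of integral homomorphisms.

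We use Anderson's theorem that $\pi_4\mathrm{KO}\cong\mathbb Z$ induces an equivalence $\mathrm{KO}\simeq I_{\mathbb Z}\Sigma^{-4}\mathrm{KO}$, see [HeS]. For the equivariant version, which appears in the next proof, compare [JL].

**Proposition 3.3.** *Let $W_1,W_2$ be real vector bundles over a closed orbifold $Y$. Suppose that the total space of $W_1\oplus W_2$ is spin, of dimension $4\bmod8$. Then $x\mapsto\operatorname{Ind}(x\cdot-)$ identifies $\mathrm{KO}_c(W_1)$ with the group of integral homomorphisms on $\mathrm{KO}_c(W_2;\mathbb Q/\mathbb Z)$. In particular, the pairing $\mathrm{KO}_c(W_1)\times\mathrm{KO}_c(W_2)\to\mathbb Z$ is unimodular modulo torsion.*

*Proof.* Let $O\subset Y$ be open. Let $E_1(O)$ be the KO-spectrum of $W_1|_O$ with fibrewise compact supports, and $E_2(O)$ that of $W_2|_O$ with compact supports. The product, the index, and the map $\Sigma^{-4}\mathrm{KO}\to I_{\mathbb Z}$ define a natural map
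$$\Delta_O\colon E_1(O)\to I_{\mathbb Z}E_2(O).$$
The K-groups over $Y$ are finitely generated, so it suffices to show that $\Delta_Y$ is an equivalence.

First let $O=V/\!/G$ be a linear chart. Under the Thom isomorphism of $V\oplus W_1\oplus W_2$, the index takes $G$-invariants [At]. Thus $\Delta_O$ is the case $T=S^{W_1}$ of a natural map
$$\mathrm{KO}_G(T)\to I_{\mathbb Z}\Sigma^{-4}\mathrm{KO}_G(T^*),$$
defined for finite $G$-spectra $T$ with dual $T^*$. By induction over cells, it is enough to treat $T=G/H_+$. The pairing is then the tensor product of real representations of $H$, followed by taking invariants.

This pairing is an orthogonal sum over the irreducible representations. A representation of real or quaternionic type contributes
$$\mathrm{KO}\wedge\mathrm{KO}\to\mathrm{KO}\qquad\text{or}\qquad\mathrm{KSp}\wedge\mathrm{KSp}\to\mathrm{KO}.$$
Both are dualities of invertible KO-modules, so Anderson's theorem applies. A representation of complex type contributes the product on $\mathrm{KU}$ followed by realification. This is perfect because $\pi_4\mathrm{KU}\to\pi_4\mathrm{KO}$ is an isomorphism. Hence $\Delta_O$ is an equivalence.

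Both sides of $\Delta$ satisfy Mayer–Vietoris and turn increasing unions into homotopy limits. In a chart, consider the convex open sets whose $G$-translates are pairwise equal or disjoint. Their images are linear charts and form a basis of the topology. The intersection of two such images is a finite disjoint union of images of the same kind.

It follows that $\Delta_O$ is an equivalence for finite unions of these sets, and then for every open subset of a chart. Induction over a finite cover of $Y$ by charts completes the proof. ∎

**Theorem 3.4.** *Let $n\equiv4\bmod8$. Then $b$ is a unimodular symmetric form on $\mathcal K/\mathrm{torsion}$. There is a unique $\Xi\in\mathcal K/\mathrm{torsion}$, the* crosscap*, such that*
$$q(x)=\tfrac12\,b(x,x-\Xi)\qquad\text{for all }x\in\mathcal K.$$
*In particular, $\Xi$ is a characteristic vector of $b$.*

*Proof.* Apply Proposition 3.3 to $\tilde X$, with $W_1=W$ and $W_2=7\lambda W$. A bundle without $\mathbb Z_m$-invariants has index zero. Different blocks are therefore orthogonal, and the proposition holds for each block separately.

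Let $E$ be $\mathcal G$-twisted and let $E'$ be $\overline{\mathcal G}$-twisted. Then
$$E\otimes_{\mathbb R}E'=(E\otimes_{\mathbb C}E')\oplus(E\otimes_{\mathbb C}\overline{E'}).$$
The second summand has no $\mathbb Z_m$-invariants, since $m\ge3$. By Lemma 3.1, the pairing on our block is therefore $b$.

So $b$ is unimodular, and we define $\Xi$ by $b(\Xi,-)=\ell$. The formula for $q$ is (3.1). ∎

### 3.3 The background charge

Now let $n\equiv2\bmod8$. For a finite pointed complex $B$, our constructions over $X\times B$ give functions $q_B$ and $b_B$ with values in $\mathrm{KO}^{-2}(B)$. Let $\tilde{\mathcal K}(B)$ be the group of twisted classes that vanish over the base point.

For the Moore space $M_r=S^1\cup_re^2$ we have $\widetilde{\mathrm{KO}}{}^{-2}(M_r)=\mathbb Z/r$.

**Theorem 3.5.** *There is a unique class $\mu\in\mathcal K$ such that*
$$q_{M_r}(y)=-b_{M_r}(\mu,y)\qquad\text{for all }r\text{ and all }y\in\tilde{\mathcal K}(M_r).$$
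*The same equation then holds over $S^2$.*

*Proof.* For reduced classes $y,y'$, the class $b_B(y,y')$ is pulled back from an external pairing along the reduced diagonal $B\to B\wedge B$. For $B=S^2$ this map is null-homotopic.

For $B=M_r$ it deforms into $S^1\wedge S^1$. There the external pairing is an integer, which depends biadditively on $y|_{S^1}$ and $y'|_{S^1}$. These restrictions are torsion, so the integer is zero. Hence $q_B$ is additive in both cases.

By naturality, the maps $q_{M_r}$ define a homomorphism
$$\operatorname*{colim}_r\tilde{\mathcal K}(M_r)\to\mathbb Q/\mathbb Z.$$
It is integral, because it is compatible with $q_{S^2}$ under the collapse maps $M_r\to S^2$. Now apply Proposition 3.3 to our block, with $W_1=W$ and $W_2=7\lambda W\oplus\mathbb R^2$. This gives existence and uniqueness. The equation over $S^2$ holds modulo every $r$, hence exactly. ∎

**Remark 3.6.** For $x\in\mathcal K$ we get $q_{M_r}(x+y)-q_{M_r}(x)=b_{M_r}(x-\mu,y)$. The tadpole condition $x=\mu$ thus holds if and only if no family of probes $y$ changes the index. This is a precise version of Uranga's probe criterion [Ur].

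## 4 The Klein bottle formula

From now on $n\equiv4\bmod8$, and the twisting restricts to a bundle gerbe on $\hat X$. Its first two invariants in (1.1) are then $(0,0)$ or $(0,\phi)$. So we may take
$$W=\mathbb R^d,\qquad d\in\{0,2\},\qquad\text{and we put}\quad\delta=(-1)^{d/2}.$$

The twisted spin structure induces a spin structure on $\hat X$. In a chart it lifts an even element $\gamma$ to a spin transformation $\dot\gamma$ of $U$. It lifts an odd element to $\dot\gamma\,\omega_0$, where $\omega_0$ is the volume element of $\mathbb R^{7d}$.

Since $\omega_0^2=\delta$, the assignment $\gamma\mapsto\dot\gamma$ is multiplicative, except for a factor $\delta$ in a product of two odd elements. In particular, it respects conjugation of even elements.

### 4.1 The double cover

**Definition 4.1.** Let $Y$ be a closed spin orbifold of dimension $8k+4$, with a bundle gerbe $\mathcal G$ given by a central extension by $\mathbb Z_m$. Let $L$ be the flat line bundle over $IY$ whose sections are the functions of the lifts $\tilde g$ with $\alpha(z\tilde g)=z\alpha(\tilde g)$. The *stringy signature* is
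$$\sigma_{\rm str}(Y,\mathcal G)=\sum_{Y'}\operatorname{sign}(Y';L).$$
The sum runs over the sectors $Y'$ of dimension divisible by four, oriented by $-o(g)$. For trivial $\mathcal G$ we write $\sigma_{\rm str}(Y)$.

The untwisted sector receives its given orientation. So $\sigma_{\rm str}$ is the usual signature if $Y$ is a manifold.

Put $I=I\hat X$, and let $\Lambda$ be the $\mathcal G$-twisted complex K-group of $\hat X$, tensored with $\mathbb C$. The Chern character identifies $\Lambda$ with $\mathrm H^{\rm ev}(I;L)$. This is the orbifold Chern isomorphism [AR] for the central extension, restricted to one summand. The index pairing becomes the nondegenerate hermitian form
$$\langle\alpha,\alpha'\rangle=\int_I\mathfrak a(\dot g)\,\alpha\,\overline{\alpha'}.$$

An odd element $\gamma$ acts on pairs $(p,\tilde g)$ by
$$(p,\tilde g)\mapsto(\gamma p,\ \tilde\gamma\tilde g^{-1}\tilde\gamma^{-1}).\tag{4.1}$$
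This commutes with $\mathbb Z_m$. It therefore defines an involution $\iota$ of $I$ with a *linear* lift to $L$; compare [NY].

We put $c=\delta\,\psi^{-1}\iota^*$. By (2.2), $c$ is a unitary involution of $\Lambda$. Let $\sigma_\pm$ be the signatures of its eigenspaces $\Lambda_\pm$.

**Lemma 4.2.**

(a) *Restriction to $\hat X$ and Bott periodicity identify $\mathcal K\otimes\mathbb C$ with $\Lambda_+$, and $b$ with $\frac12\langle-,-\rangle$.*

(b) *$\sigma_++\sigma_-=-\sigma_{\rm str}(\hat X,\mathcal G)$.*

(c) *Let $I_j$ be the union of the sectors of dimension $4j$, oriented by $o$. Then $\iota$ preserves this orientation, and*
$$\sigma_+-\sigma_-=\delta\sum_j(-1)^j\operatorname{Sign}(\iota,I_j;L),$$
*where $\operatorname{Sign}$ is the equivariant signature.*

*Proof.* (a) For a twisted bundle $E$ over $\hat X$ and an odd $\gamma$, the bundle $\overline{\gamma^*E}$ has Chern character $\psi^{-1}\iota^*\operatorname{ch}E$. Conjugation multiplies the Bott class of $\mathbb R^d$ by $\delta$. The two composites of restriction and transfer are therefore $2$ and $1+c$, which gives the first claim.

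By Lemma 3.1, $2b(x,y)$ is the complex index of $x\cdot y^\vee$ over $\hat X\times\mathbb R^{8d}$. Under Bott periodicity this class is $x\bar y$ times a fixed generator of $\mathrm K_c(\mathbb R^{8d})$. We orient $\mathbb R^{8d}$, and with it $\hat X$, so that this generator has index $1$. The second claim follows.

(b), (c) On a sector of dimension $2p$, the classes of degree greater than $p$ form an isotropic subspace. Its orthogonal complement consists of the classes of degree at least $p$. Taken over all sectors, both subspaces are invariant under $c$.

The numbers $\sigma_\pm$ can thus be computed on the quotient $\bigoplus_j\mathrm H^{2j}(I_j;L)$. On each sector, the induced form is a positive multiple of the intersection form for the orientation $o$. This proves (b).

On $\mathrm H^{2j}$ we have $c=\delta(-1)^j\iota^*$. Finally, (2.2) gives $o(g^{-1})=(-1)^{\dim V^g/2}o(g)$, so $\iota$ preserves the orientation of $I_j$. This proves (c). ∎

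### 4.2 A fixed point formula for the crosscap

Let $P$ be the orbifold with charts $\bigl(\bigsqcup_{h\text{ odd}}U^h\bigr)/\!/G_+$. Its components are the orientifold planes.

Squaring defines an immersion $s\colon P\to I$. The element $\tilde h^2$ does not depend on the lift $\tilde h$, so it trivializes $s^*L$.

**Proposition 4.3.** *There is a constant $\eta$ of modulus one, depending only on $d$, such that $\ell$ is the restriction to $\mathcal K$ of*
$$\hat\ell(\alpha)=\frac\eta2\int_P\mathfrak a_{1/2}(\dot h)\,\alpha(\tilde h^2).\tag{4.2}$$
*Moreover, $\hat\ell(\alpha)=\frac12\langle\alpha,\Xi\rangle$ for all $\alpha\in\Lambda$.*

*Proof.* We apply (2.1) to (3.1). The factor $1-\lambda$ vanishes on the even sectors of $Z$ and equals $2$ on the odd ones. The odd sectors are doubly covered by $P\times\mathbb R^d$. Hence
$$\ell(x)=\frac12\int_{P\times\mathbb R^d}\mathfrak a(\dot h\omega_0)\operatorname{ch}\nu(x)(h).$$

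Represent $x$ by a super bundle $E$ over $X\times S^d$ (over $X$, if $d=0$). On the fixed set of $h$, use $\tilde h$ to identify $\overline E$ with $E$. The linear action of $h$ on $E\otimes\overline E$ becomes the graded flip followed by $1\otimes\tilde h^2$. Therefore
$$\operatorname{ch}N(x)(h)=\operatorname{str}\bigl(\tilde h^2e^{2F}\bigr)=\psi^2\operatorname{ch}(x)(\tilde h^2).$$

The remaining factors are constants that depend only on $d$:

- The two Thom classes in $\theta$ take the values $\pm2^{4d}$ and $2^d$ at $h$, so $\theta$ contributes $\pm2^{3d}$.
- The normal space $\mathbb R^{7d}$ contributes a factor of modulus $2^{-7d/2}$.
- Integration over $\mathbb R^d$ contributes a factor of modulus $2^{d/2}$, from the action of $\psi^2$ on the Bott class.

Their product $\eta$ has modulus one. Now (2.2) gives (4.2).

On $U^h$ we may take $\gamma=h$ in (4.1), which gives $(c\alpha)(\tilde h^2)=\delta\,\psi^{-1}\alpha(\tilde h^{-2})$. The lift of $h^{-1}$ is $\delta\dot h^{-1}$. So (2.2) and the substitution $h\mapsto h^{-1}$ show that $\hat\ell\circ c=\hat\ell$.

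The functionals $\hat\ell$ and $\frac12\langle-,\Xi\rangle$ therefore both vanish on $\Lambda_-$. They agree on $\Lambda_+$ by Lemma 4.2(a). ∎

### 4.3 The square of the crosscap

**Theorem 4.4.** *Let $X$ be a closed orientifold of dimension $8k+4$ with a twisting of finite order and a twisted spin structure. Suppose that the twisting restricts to a bundle gerbe $\mathcal G$ on $\hat X$. Then*
$$b(\Xi,\Xi)-\operatorname{sign}(b)=\tfrac12\,\sigma_{\rm str}(\hat X,\mathcal G).$$

*Proof.* By Lemma 4.2(a) and (b), the claim is equivalent to
$$\langle\Xi,\Xi\rangle=\sigma_+-\sigma_-.\tag{4.3}$$
We write both sides as integrals over $Q=P\times_IP$.

A point of $Q$ is a triple $(p,h,h')$, where $h,h'$ are odd, fix $p$, and satisfy $h^2=h'^2$. With $k=h'h^{-1}$, the last condition becomes $hkh^{-1}=k^{-1}$. These are the two standard presentations of the fundamental group of the Klein bottle. We put $V=T_pU$ and $V_0=V^k$. Taking $\tilde h'=\tilde k\tilde h$, we define
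$$\chi=\tilde h^2\,\tilde h'^{-2}=\tilde h\tilde k^{-1}\tilde h^{-1}\tilde k^{-1}\in\mathbb Z_m.$$

*The left-hand side.* The forms $\mathfrak a_\varepsilon$ are real. Proposition 4.3 and Poincaré duality therefore give
$$\Xi=\bar\eta\,\mathfrak a^{-1}s_*\mathfrak a_{1/2},\qquad\langle\Xi,\Xi\rangle=\int_P\mathfrak a_{1/2}\;s^*\bigl(\mathfrak a^{-1}s_*\mathfrak a_{1/2}\bigr).$$
Fixed point sets intersect cleanly. The excess bundle over $Q$ is
$$\mathcal E=V^{h^2}/(V^h+V^{h'}).$$
The two trivializations of $L$ over $Q$ differ by $\chi$, and the spin lift of $h^2$ is $\delta\dot h^2$. The clean intersection formula [Qu] thus gives
$$\langle\Xi,\Xi\rangle=\delta\int_Q\chi\;e(\mathcal E)\,\frac{\mathfrak a_{1/2}(\dot h)\,\mathfrak a_{1/2}(\dot k\dot h)}{\mathfrak a(\dot h^2)}.\tag{4.4}$$
Components on which $\mathcal E$ has odd rank contribute zero. On the others all dimensions involved are even, so the orientation lines are identified without sign ambiguity.

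*The right-hand side.* Let $I_j/\iota$ be the orbifold obtained by adjoining the morphisms (4.1). Then
$$\operatorname{Sign}(\iota,I_j;L)=\operatorname{sign}(I_j/\iota;L)-\operatorname{sign}(I_j/\iota;L\otimes\lambda).$$
By Kawasaki's theorem, this difference is twice the integral over the odd sectors of $I_j/\iota$. These are doubly covered by the part $Q_j\subset Q$ where $\dim V_0=4j$.

The element $h$ acts on $L$ by $\chi^{-1}$. Both the total and the rest of the integrand are real, so we may replace $\chi^{-1}$ by $\chi$. We may also rescale $R$ as in (2.2). Lemma 4.2(c) now gives
$$\sigma_+-\sigma_-=\delta\sum_j\int_{Q_j}\chi\;(-1)^j\,e(V_0^h)\,\frac{\operatorname{Tr}_0(he^{R/2})}{\operatorname{Str}_0(he^{R/2})}.\tag{4.5}$$
Here the traces are taken on the spinor module of $V_0$, graded by the orientation $o(\dot k)$.

We have $\dot h\dot k\dot h^{-1}=\dot k^{-1}$, so Lemma A.1 applies. It shows that the integrand of (4.4) vanishes outside $\bigcup_jQ_j$, and that it equals the integrand of (4.5) on each $Q_j$. This proves (4.3). ∎

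## 5 Consequences

### 5.1 Rokhlin's theorem for orbifolds

**Theorem 5.1.** *For every closed spin orbifold $Y$ of dimension $8k+4$,*
$$\sigma_{\rm str}(Y)\equiv0\pmod{16}.$$
*The same holds for $\sigma_{\rm str}(Y,\mathcal G)$ if $\mathcal G$ has order two. More generally, it holds for every pair $(\hat X,\mathcal G)$ as in Theorem 4.4.*

*Proof.* By van der Blij's lemma [MH, Chapter II, §5], the square of a characteristic vector of a unimodular lattice is congruent to the signature modulo 8. Theorems 3.4 and 4.4 thus give the last assertion.

For the others we may assume that $Y$ is connected. Take $X=Y\times\mathrm B\mathbb Z_2$, graded by the second factor, and $d=0$. Then $\hat X=Y$. A gerbe of order two has a cocycle with values in $\pm1$. Such a cocycle is fixed by conjugation and defines a twisting of $X$. ∎

For $\mathbb P(1,1,2)$ the single twisted sector contributes $-1$, so $\sigma_{\rm str}=0$. For $T^4/\!/\{\pm1\}$ with its Calabi–Yau spin structure, the ordinary signature is zero, and the sixteen twisted sectors give $\sigma_{\rm str}=-16$.

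**Corollary 5.2.** *Let $Y$ be a compact Kähler orbifold of complex dimension $4k+2$ with trivial canonical bundle. Then its orbifold Hodge numbers satisfy*
$$\sum_{p,q}(-1)^q\,h^{p,q}_{\rm orb}(Y)\equiv0\pmod{16}.$$

No crepant resolution is assumed to exist.

*Proof.* Here $\operatorname{Str}(ge^R)=\det_{\mathbb C}(1-ge^R)$. For $0<\vartheta<2\pi$ we have $1-e^{i\vartheta}=-2i\sin(\vartheta/2)e^{i\vartheta/2}$. On a sector of even complex dimension, $-o(g)$ is therefore $(-1)^{\operatorname{age}(g)}$ times the complex orientation.

By the Hodge index theorem, the signature of such a sector is $\sum(-1)^qh^{p,q}$. In odd complex dimension this sum vanishes. Orbifold Hodge numbers shift $q$ by the age, so the sum in the statement is $\sigma_{\rm str}(Y)$. ∎

**Corollary 5.3.** *Let $\dim V=8k+4$, and let a finite group $G\subset\mathrm{Spin}(V)$ act freely on the unit sphere. If $M$ is a compact spin manifold with spin boundary $S(V)/G$, then*
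$$\operatorname{sign}(M)\equiv-\sum_{[g]\ne1}\operatorname{sgn}\operatorname{Str}(g)\pmod{16},$$
*where the sum runs over the nontrivial conjugacy classes of $G$.*

*Proof.* Glue the oppositely oriented orbifold $D(V)/\!/G$ to $M$. The untwisted sector has signature $\operatorname{sign}(M)$. The other sectors are points, and they contribute $\operatorname{sgn}\operatorname{Str}(g)$. Now apply Theorem 5.1. ∎

For the binary icosahedral group there are eight nontrivial classes, all of positive sign. We recover the Rokhlin invariant of the Poincaré sphere.

### 5.2 Comparison with orientifold theory

Completing the square in Theorem 3.4 and inserting Theorem 4.4 gives the following.

**Corollary 5.4.** *In the situation of Theorem 4.4, every $x\in\mathcal K$ satisfies*
$$\frac{b(2x-\Xi,\,2x-\Xi)-\operatorname{sign}(b)}8=q(x)+\frac{\sigma_{\rm str}(\hat X,\mathcal G)}{16}.$$

The left-hand side is the expression that governs a self-dual field with source $x-\frac12\Xi$, compare [HS]. The term $q(x)$ is the index of the fermions on the branes $x$. If $\hat X$ is a 12-manifold, the last term is the closed string index $\frac12\operatorname{ind}(T\hat X-4)$, by [AW]. Corollary 5.4 is thus the Green–Schwarz identity for these orientifolds.

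**Remark 5.5.** Let $X$ have dimension 10, with $W=\mathbb R^d$ as in Section 4. For reduced classes $y$ over $X\times S^2$, Theorem 3.5 gives $b(\mu,y)=\frac12\ell(y)$. So (4.2) computes the Chern character of $\mu$ on all sectors.

If $\hat X$ is a manifold, a fixed component $i\colon F\to\hat X$ of codimension $r$ and normal bundle $N_F$ contributes
$$\pm2^{5-r}\,i_*\sqrt{L'(TF)/L'(N_F)}\quad\text{to}\quad\sqrt{\hat A(\hat X)}\operatorname{ch}\mu,\qquad L'=\prod\frac{x/4}{\tanh(x/4)}.$$
This is the formula announced in [DFM].

**Example 5.6.** Let $n=4$, let $\hat X$ be a K3 orbifold, and let $\mathcal G$ be trivial on $\hat X$. Then $\sigma_{\rm str}=-16$. If $-b$ has type $(1,T)$, Theorem 4.4 reads $-b(\Xi,\Xi)=9-T$. This equation, unimodularity, and the characteristic property of $\Xi$ are the conditions imposed on the string charge lattice of six-dimensional supergravity in [ST, MM].

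As a check, take $Y=T^4/\!/\mathbb Z_3$ and $X=Y\times\mathrm B\mathbb Z_2$. The untwisted sector has signature 2, and $\iota$ exchanges the eighteen twisted sectors in pairs. Hence $b$ has type $(10,1)$, and (4.3) gives $b(\Xi,\Xi)=1$, as required for $T=10$.

## A Appendix: Klein bottle pairs in the spin group

Let $V$ be an oriented Euclidean space of dimension divisible by four. Let $h,k\in\mathrm{Spin}(V)$ satisfy $hkh^{-1}=k^{-1}$. Put
$$V_0=V^k,\qquad V_1=V_0^\perp,\qquad\mathcal E=V^{h^2}/(V^h+V^{kh}).$$
Orientation lines are identified by means of the exact sequence
$$0\to V_0^h\to V^h\oplus V^{kh}\to V^{h^2}\to\mathcal E\to0.$$
An orientation of the zero space is a sign, and its spinor module is $\mathbb C$ with that parity.

**Lemma A.1.** *If $\dim V_0\equiv2\bmod4$, then $\mathcal E$ has odd dimension. If $\dim V_0=4j$, then*
$$e(\mathcal E)\,\frac{\mathfrak a_{1/2}(h)\,\mathfrak a_{1/2}(kh)}{\mathfrak a(h^2)}=(-1)^j\,e(V_0^h)\,\frac{\operatorname{Tr}_0(he^{R/2})}{\operatorname{Str}_0(he^{R/2})}\tag{A.1}$$
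*as analytic germs on the space of all $R\in\mathfrak{so}(V)$ that commute with $h$ and $k$. The traces on the right are taken on the spinor module of $V_0$, graded by $o(k)$.*

*Proof.* We first deform $k$ to an element that acts as an involution. For $0\le t\le1$, let $u_t$ be the identity on $V_0$ and the orthogonal part of $1-tk$ on $V_1$. Lift this path to $\mathrm{Spin}(V)$, starting at $u_0=1$.

Then $u_t$ commutes with $k$ and $R$, and $hu_th^{-1}=u_t^{-1}$. These relations hold in $\mathrm{SO}(V)$, and hence in $\mathrm{Spin}(V)$ by continuity. On $V_1$ we have
$$u_1^2=(1-k)(1-k^{-1})^{-1}=-k.$$
So $\omega=u_1^{-2}k$ acts by $1$ on $V_0$ and by $-1$ on $V_1$. It is therefore a volume element of $V_1$, and $h\omega h^{-1}=\omega^{-1}$.

Put $k_t=u_t^2\omega$, so that $k_0=\omega$ and $k_1=k$. The eigenvalues of $u_t$ have positive real part. Thus $k_t$ has fixed space $V_0$ for all $t$, and $o(k_t)$ is constant. Moreover,
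$$k_th=u_t(\omega h)u_t^{-1},\qquad(k_th)^2=h^2.$$

On $V_1$, the element $k_th$ is conjugate to $-h$ and has no nonzero fixed vector in common with $h$. Counting dimensions gives $V_1^{h^2}=V_1^h\oplus V_1^{k_th}$. Consequently, for every $t$, the space $\mathcal E$ is the $(-1)$-eigenspace $V_0^{-h}$ of $h$ on $V_0$.

The rotation $u_t$ carries $\mathfrak a_{1/2}(\omega h)$ to $\mathfrak a_{1/2}(k_th)$, and the identification of orientation lines is continuous in $t$. Both sides of (A.1) are therefore independent of $t$. We may assume that $k=\omega$.

In the Clifford algebra,
$$h\omega h^{-1}=\det(h|_{V_1})\,\omega,\qquad\omega^{-1}=(-1)^{\dim V_1/2}\,\omega.$$
Since $\det h=1$ and $4$ divides $\dim V$, we get $\det(h|_{V_0})=(-1)^{\dim V_0/2}$. Hence $\dim\mathcal E\equiv\frac12\dim V_0\bmod2$. This proves the first assertion.

Now let $\dim V_0=4j$. Then $h$ preserves the orientations of $V_0$ and $V_1$, and the four spaces $V_i^{\pm h}$ have even dimension. Their Euler polynomials are nonzero on the centralizer of $h$ and $\omega$, so we may cancel them. With $H=he^{R/2}$, the left-hand side of (A.1) becomes
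$$e(V_0^h)\,\frac{\operatorname{Str}(H^2)}{\operatorname{Str}(H)\operatorname{Str}(\omega H)}.$$

Write the spinor module of $V$ as $S_0\otimes S_1$. Grade $S_1$ by $\omega$. Grade $S_0$ by the orientation $o'$ of $V_0$ for which the product grading is the given one. Write $H=H_0H_1$ with $H_i\in\mathrm{Spin}(V_i)$.

On a maximal torus, the identity $\sin\vartheta=2\sin(\vartheta/2)\cos(\vartheta/2)$ gives
$$\operatorname{Str}_{S_i}(H_i^2)=\operatorname{Str}_{S_i}(H_i)\operatorname{Tr}_{S_i}(H_i).$$
We also have $\operatorname{Str}(\omega H)=\operatorname{Str}_{S_0}(H_0)\operatorname{Tr}_{S_1}(H_1)$. All factors from $S_1$ cancel, and we are left with
$$e(V_0^h)\,\frac{\operatorname{Tr}_{S_0}(H_0)}{\operatorname{Str}_{S_0}(H_0)}.$$

Finally,
$$\mathfrak a(\omega)=\frac{e(V_0)}{\operatorname{Str}_{S_0}(e^R)\operatorname{Tr}_{S_1}(e^R)}.$$
Its value at $R=0$ is a positive multiple of $(-1)^jo'$, as noted in Section 2.2. So $o(\omega)=(-1)^jo'$, and changing the grading of $S_0$ from $o'$ to $o(\omega)$ produces the sign in (A.1). ∎
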